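# Decoding Minor-Embedded Quantum Annealing Beyond the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Minor embedding and quantum annealing correction represent each logical spin by a group of physical qubits, and groups that come out broken must be decoded. Energy minimization is known to do this efficiently when groups break independently with a probability below the site percolation threshold of the encoded graph. We raise this decoding threshold to its largest possible value, 1. On any encoded graph of polynomial growth, our decoder finds an exact ground state in time $N^{1+o(1)}$ for every breaking probability $p<1$, even when breaks are correlated. The couplings are arbitrary, provided that the spins which can be flipped at zero energy cost do not form large clusters. Under the exponential time hypothesis, some such condition is necessary. For nondegenerate instances, a variant also corrects unbroken but wrong groups at every rate below $1/2$. For a thermal annealer at any fixed temperature and penalty strength, the decoder attains a fraction $1-o(1)$ of the success probability of exact energy minimization. All results are analytical and asymptotic.

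## I. Introduction

Quantum annealers have sparse connectivity and are noisy. Minor embedding (ME) addresses the first problem and quantum annealing correction (QAC) the second, both by tying several physical qubits into one group with ferromagnetic penalties. A group whose members disagree at readout is called a broken qubit (BQ), and a classical decoder must assign it a value.

Vinci, Albash, Paz-Silva, Hen and Lidar [1] combined the two techniques on the two-level grid (2LG), where the Ising problem is NP-hard [2]. Their best decoder was energy minimization (EM), which fixes the unbroken qubits and minimizes the energy over the broken ones. Assuming independent breaks, they argued that EM is efficient precisely when the breaking probability is below the site percolation threshold $p_{\rm th}$. For the 2LG, $p_{\rm th}$ lies between $0.31$ and $0.60$. Above it they proposed turning to suboptimal decoders. Later work applied EM under the same restriction on cluster sizes [3] or tested heuristic rules [4,5]. We know of no efficient decoder with an exact guarantee above $p_{\rm th}$.

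A readout can also be viewed as a noisy prediction of the optimum. Such predictions are known to improve approximation ratios for Max-Cut and related problems [6,7] and to lower the base of exact exponential-time algorithms [8]. Predictions of pairwise order give exact polynomial-time algorithms for certain permutation problems [9].

Two further works supply ideas that we use. Zintchenko, Hastings and Troyer [10] enumerate the boundary conditions of a patch and fix its central spin when the answer does not depend on them. El Alaoui and Montanari [11] showed that on amenable graphs a small density of revealed labels outweighs the information carried by a boundary. They deduced that local algorithms reach nearly optimal average accuracy in a Bayesian model. Neither work gives exact recovery for worst-case couplings.

The goal of this work is to prove such exact recovery, in almost linear time and up to the point where the readout carries no information. EM solves a problem on each cluster of BQs, and these clusters become extensive above $p_{\rm th}$. We instead solve small patches with the unbroken qubits left free, and use the readout to choose among the boundary conditions. A wrong boundary condition can affect the center only through a long chain of wrong spins, and the readout exposes that chain.

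Section II specifies the instances and noise models, and Sec. III describes the decoder. Section IV derives the main result, Theorem 1. Section V compares the decoder with exact EM, including at finite temperature. Section VI shows that the thresholds cannot be raised and that the condition on degeneracy cannot be dropped. We conclude in Sec. VII. Supporting proofs are in the appendices.

## II. Encoded Problems, Degeneracy, and Readout Noise

### A. The encoded problem

The decoder is given the Hamiltonian

$$H(s)=\sum_i h_is_i+\sum_{(i,j)}J_{ij}s_is_j,\qquad s_i=\pm1,$$

on an encoded graph with $N$ sites. Let $B_j(v)$ and $S_j(v)$ be the ball and sphere of radius $j$ around $v$. We omit $v$ when it is clear. We assume polynomial growth: for a fixed integer $d\ge2$,

$$|B_j(v)|\le (j+1)^d\quad\text{for all } v,j. \tag{1}$$

Constant prefactors can be absorbed by increasing $d$. The 2LG satisfies Eq. (1) with $d=3$. For suitable $d$, so does every graph embedded in a finite-dimensional hardware lattice using connected groups of bounded size. Indeed, the groups in an encoded ball of radius $j$ are disjoint and lie in a hardware ball of radius $O(j+1)$.

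We use the parameters

$$L=\ln N,\qquad \eta=\frac1{4d^2(d+3)},\qquad b=\lceil L^{2\eta}\rceil,\qquad r=b^{d+3},$$

$$m=\lceil L^{1-\eta}\rceil,\qquad R=\lceil L^2\rceil,\qquad W=(r+2)^d,\qquad \Lambda=\ln W=O(\ln b).$$

Throughout, $N$ is sufficiently large in terms of $d$. Running times count arithmetic operations and comparisons.

### B. Flexible spins

A spin is *flexible* if some two ground states differ exactly on a connected set that contains it and has at most $\sqrt N$ sites. The cutoff serves to disregard the global spin flip. Let $F$ be the set of flexible spins. Its connected components are *flexible clusters*, and a cluster is *large* if it has more than $b$ sites.

An instance is *nondegenerate* if $F=\emptyset$. It has *sparse degeneracy* if every ball of radius $2R$ contains at most $L^{1+\eta}$ sites of large clusters.

On a connected graph, an instance whose ground state is unique up to a global flip is nondegenerate. This holds almost surely for independent, continuously distributed couplings. Sparse degeneracy also allows exponentially many ground states. It holds whenever the flexible clusters are bounded. It also holds with high probability when $F$ is dominated by subcritical site percolation (Appendix B).

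### C. Noise models

The readout is a vector $y$, and $g$ denotes a ground state unknown to the decoder.

**Model I (broken qubits).** Each $y_i$ equals $g_i$ if the qubit is unbroken and $0$ if it is broken. For some $p<1$ and every set $A$,

$$\Pr[A\subseteq{\rm BQ}]\le p^{|A|}. \tag{2}$$

This is the local stochastic condition familiar from fault tolerance. It includes the independent breaking assumed in Ref. [1]. EM can return a ground state only if the unbroken qubits agree with one, as they do here.

**Model II (broken qubits and logical errors).** Each $y_i$ lies in $[-1,1]$. For example, it may be the magnetization of group $i$. Put $Y(A)=\sum_{i\in A}y_ig_i$. For some $\lambda,\kappa>0$ and every set $A$,

$$\mathbb E\,e^{-\lambda Y(A)}\le e^{-\kappa|A|}. \tag{3}$$

If the $y_i$ are independent with $\mathbb E[y_ig_i]\ge\mu>0$, Hoeffding's lemma gives Eq. (3) with $\lambda=\mu$ and $\kappa=\mu^2/2$. This covers qubits that break with probability $p<1$ and are otherwise wrong with probability $\varepsilon<1/2$, since then $\mu=(1-p)(1-2\varepsilon)$.

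Model II also covers correlated flips. Suppose $y_i=\pm1$ and every set $A$ is entirely wrong with probability at most $\varepsilon^{|A|}$, where $0<\varepsilon<1/2$. Expanding

$$e^{-\lambda Y(A)}=\prod_{i\in A}\left[e^{-\lambda}+(e^\lambda-e^{-\lambda})\mathbf 1_{y_i\ne g_i}\right]$$

and optimizing over $\lambda$ gives Eq. (3) with $e^{-\kappa}=2\sqrt{\varepsilon(1-\varepsilon)}$.

We assume $p\le e^{-1/b}$ in Model I and $\kappa\ge1/b$ in Model II. Any fixed $p<1$ or $\kappa>0$ satisfies this for large $N$. The decoder does not need to know $p$, $\lambda$ or $\kappa$.

## III. Decoding Strategies

### A. Constrained minimization

Order configurations by energy, breaking ties lexicographically. Let $\Phi_U(s)$ be the least configuration that agrees with $s$ outside $U$. Its values on $U$ depend only on the values of $s$ at outside neighbors of $U$. We use three elementary facts.

**(P1)** If $s=\Phi_U(s)$ and $X\subseteq U$, then $s=\Phi_X(s)$.

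**(P2)** If $s=\Phi_X(s)$ and $s'=\Phi_X(s')$, then $X$ is not a connected component of $\{i:s_i\ne s_i'\}$. Otherwise $s$ and $s'$ would agree on the outside neighbors of $X$, and hence on $X$.

**(P3)** Suppose $s$ and $s'$ agree outside $U$ and both minimize $H$ subject to those outside values. Then flipping any one component of $\{i:s_i\neq s_i'\}$ in $s$ costs zero energy. This holds because the costs of the components are nonnegative and sum to zero.

By (P3), two ground states that differ on at most $\sqrt N$ sites differ only within $F$. The decoder's target is the ground state $\hat g=\Phi_F(g)$, which satisfies

$$\Phi_U(\hat g)=\hat g\qquad\text{whenever }|U|\le\sqrt N. \tag{4}$$

Indeed, $\Phi_U(\hat g)$ is a ground state that differs from $\hat g$ only within $F$, so it cannot precede $\hat g$. Every ball used below has fewer than $\sqrt N$ sites.

Appendix A proves the following standard consequence of polynomial growth.

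**Lemma 1.** If $|U|=n\ge2$, then $\Phi_U(s)$ can be computed on $U$ in time $\exp[O(n^{d/(d+1)}\ln n)]$.

### B. Patch decoding

The first stage produces an estimate $x_v$ for each site $v$. For every assignment $\tau$ of spins to $S_{r+1}(v)$, list all minimizers of $H$ on $B_r(v)$ with boundary $\tau$. The readout plays no part in this minimization. Let $\sigma^\tau$ be the least minimizer. Call a spin *frozen* if all the minimizers agree on it, and *loose* otherwise.

*Rule I (for Model I).* Accept $\tau$ if both of the following hold:

1. Every connected set of loose spins has at most $b$ sites.
2. Every unbroken qubit at a frozen site has the frozen value.

Set $x_v=\sigma^\tau_v$ for the first accepted $\tau$, or $x_v=1$ if there is none.

*Rule II (for Model II).* With $\omega=(1+b^{-3})^{-1}$, choose $\tau$ to maximize

$$\sum_{j=0}^r\omega^j\sum_{i\in B_j}y_i\sigma_i^\tau, \tag{5}$$

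and set $x_v=\sigma^\tau_v$.

### C. Sparse repair

The second stage removes the remaining errors in $x$, whose positions are unknown. For each site $v$ and each radius $j=0,\dots,R-1$, do the following.

1. For every set $Z\subseteq B_R(v)$ with $|Z|\le2m$, compute $\Phi_U(x)$ for $U=B_j(v)\cap\bigcup_{z\in Z}B_{3r}(z)$.
2. Take the least of these configurations and record its value at $v$ as the vote of radius $j$.

The output at $v$ is the majority of the $R$ votes.

## IV. Efficient Decoding Above the Percolation Threshold

### A. Unlucky sites

Fix a center $v$, a radius $j\le r$ and a set $T\subseteq S_{j+1}$. Consider the minimization on $B_j$ whose boundary is $g$ with the spins in $T$ flipped. We attach to it a set $A(j,T)\subseteq B_j$ and an event.

- **Model I**, for $j\ge2b$. The set $A=A(j,T)$ consists of the sites $i\in B_{j-b}$ that are frozen to $-g_i$. The event is that $A\subseteq{\rm BQ}$ and $|A|/b\ge\Lambda|T|+b$.
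- **Model II.** The set $A=A(j,T)$ consists of the sites of $B_j$ where the least minimizer differs from $g$. The event is $\lambda Y(A)\le|A|/b-\Lambda|T|-b$.

In both cases $A(j,T)$ does not depend on the readout. Call $v$ *unlucky* if the event occurs for some $(j,T)$.

**Lemma 2.** Any $k$ given sites at mutual distances greater than $3r$ are all unlucky with probability at most $[e(r+1)e^{-b}]^k$.

*Proof.* Choose one pair $(j_a,T_a)$ for each site. The corresponding sets $A$ are disjoint. In Model I, apply Eq. (2) to their union. In Model II, add the $k$ inequalities and apply Markov's inequality with Eq. (3) to the union. In either case, all $k$ events occur with probability at most $\prod_a e^{-\Lambda|T_a|-b}$.

Now sum over the choices. Each sphere involved has at most $W$ sites, so each center contributes at most $(r+1)(1+1/W)^We^{-b}\le e(r+1)e^{-b}$. ∎

The factor $e^{-\Lambda|T|}$ is what makes this useful. A boundary that differs from $g$ in only a few places belongs to a short list, so even a weak readout can rule it out.

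### B. Broken qubits

Call $v$ *heavy* if $B_r(v)$ meets a large flexible cluster.

**Lemma 3.** In Model I, if $v$ is neither heavy nor unlucky, Rule I gives $x_v=\hat g_v$.

*Proof.* The boundary condition given by $g$ is accepted. Its minimizers extend to ground states, so its loose spins lie in $F\cap B_r$, and its frozen values are those of $g$.

Let $\tau$ be any accepted boundary condition, and extend its minimizers by $g$ outside $B_{r+1}$. Among them let $\sigma$ be the closest to $g$ in Hamming distance, with remaining ties broken lexicographically. Put

$$D=\{i:\sigma_i\ne g_i\},\qquad n_j=|D\cap B_j|,\qquad T_j=D\cap S_{j+1}.$$

Facts (P1) and (P2) also hold for the order by energy, then distance to $g$, then lexicographic rank. In that order $g$ is the least of all configurations. Hence every component of $D$ meets $S_{r+1}$.

*Step 1: locating broken qubits.* Let $2b\le j\le r$. Compare the patch problem on $B_r$ with the inner problem on $B_j$ whose boundary is given by $\sigma$. The configuration $\sigma$ minimizes both. An inner minimizer extends to a patch minimizer, so a spin that is loose in the inner problem is loose in the patch.

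Conversely, let $i\in B_{j-b}$ be loose in the patch. By (P3), some connected set of loose spins containing $i$ can be flipped in $\sigma$ at zero cost. This set has at most $b$ sites, so it lies in $B_j$. Thus $i$ is also loose in the inner problem.

It follows that $A(j,T_j)$ is the set of sites of $D\cap B_{j-b}$ that are frozen in the patch. Since $\tau$ was accepted, all of these sites are broken. Since $v$ is not unlucky,

$$|A(j,T_j)|<b\,(\Lambda|T_j|+b).$$

*Step 2: a growth inequality.* From any site of $D\cap B_{j-2b}$, follow a path in $D$ to $S_{r+1}$. Its first $b+1$ sites lie in $B_{j-b}$ and cannot all be loose. So the starting site is within distance $b$ of $A(j,T_j)$. With $M=b(b+1)^d$, Eq. (1) gives

$$n_{j-2b}\le M\,[\Lambda(n_{j+1}-n_j)+b],\qquad 2b\le j\le r. \tag{6}$$

*Step 3: $D$ avoids $B_{b+1}$.* Suppose it does not. Then $D$ meets every sphere from $S_{b+1}$ to $S_{r+1}$. Hence $n_k\ge2Mb$ for all $k\ge k_0=b+2Mb$.

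For such $k$ and $k+2b\le j\le r$, Eq. (6) gives $n_{j+1}-n_j\ge n_k/(2M\Lambda)$. Therefore $n_{k+w}\ge2n_k$ with $w=2b+\lceil2M\Lambda\rceil$, as long as $k+w\le r$.

Since $k_0+bw=O(b^{d+2}\ln b)\le r$, there is room for $b$ doublings. This gives $n_{r+1}\ge2^b>W$, contradicting Eq. (1).

*Step 4: the central spin.* Extend $\sigma^\tau$ in the same way as $\sigma$. Both $\sigma^\tau$ and $\Phi_{B_b}(\sigma)$ are patch minimizers, so they differ only on loose spins. If they differed at $v$, the component of their difference containing $v$ would have at most $b$ sites. It would then lie in $B_b$, contradicting (P1) and (P2).

The same argument applies to $\hat g$ and $\Phi_{B_b}(g)$. They differ only within $F$, and any flexible cluster containing $v$ has at most $b$ sites. By Step 3, $\sigma$ and $g$ agree on $B_{b+1}$, so

$$\sigma_v^\tau=\Phi_{B_b}(\sigma)_v=\Phi_{B_b}(g)_v=\hat g_v. \qquad ∎$$

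### C. Logical errors

**Lemma 4.** In Model II, for a nondegenerate instance, if $v$ is not unlucky then Rule II gives $x_v=g_v$.

*Proof.* Here $\hat g=g$, and by Eq. (4) the restriction of $g$ is one of the candidates. Let $\sigma$ be the winning candidate, extended by $g$ outside $B_{r+1}$. Define $D$, $n_j$ and $T_j$ as before.

By (P1), $D\cap B_j=A(j,T_j)$. By (P2), every component of $D$ meets $S_{r+1}$. The score (5) of $\sigma$ is at least that of $g$, and $v$ is not unlucky. Therefore

$$0\ge\lambda\sum_{j=0}^r\omega^jY(D\cap B_j)>\sum_{j=0}^r\omega^j\left[\frac{n_j}b-\Lambda(n_{j+1}-n_j)-b\right].$$

Put $Q=\sum_{j=0}^r\omega^jn_j$. Summation by parts gives

$$\sum_{j=0}^r\omega^j(n_{j+1}-n_j)\le b^{-3}Q+\omega^rW.$$

Also $\sum_j\omega^j\le b^3+1$ and $\omega^r\le2^{-b^d}$. Hence

$$\left(\frac1b-\frac\Lambda{b^3}\right)Q<\Lambda W2^{-b^d}+b(b^3+1)=O(b^4). \tag{7}$$

If $v\in D$, then $n_j\ge j+1$ for all $j\le r$. Since $\omega^j\ge1/e$ for $j\le b^3$, this gives $Q\ge b^6/(2e)$. The left side of Eq. (7) is then at least $b^5/(4e)$, a contradiction. ∎

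### D. Exact recovery and decoding time

We can now assemble the main result. Let

$$\delta_N=\exp(-L^{1+\eta}/3),$$

which decays faster than every power of $N$.

**Theorem 1.** Let the encoded graph satisfy Eq. (1), and let $N$ be large. Suppose that either

- **(a)** the instance has sparse degeneracy and the readout follows Model I, or
- **(b)** the instance is nondegenerate and the readout follows Model II.

Then patch decoding with the corresponding rule, followed by sparse repair, outputs a ground state with probability at least $1-\delta_N$. The running time is

$$N\exp[O(L^{1-\eta}\ln L)]=N^{1+o(1)}.$$

*Proof.* Call a set of sites *separated* if its mutual distances exceed $3r$. By Lemma 2, the probability that some ball of radius $R$ contains $m$ separated unlucky sites is at most

$$N(R+1)^{dm}\,[e(r+1)e^{-b}]^m\le Ne^{-mb/2}\le\delta_N.$$

Here we used $\ln R+\ln r=o(b)$ and $mb\ge L^{1+\eta}$. Assume from now on that no such ball exists.

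If $z$ is heavy, $B_{r+b}(z)$ contains at least $b+1$ sites of large clusters. For separated heavy sites in $B_R(v)$, these balls are disjoint and lie in $B_{2R}(v)$. By sparse degeneracy, there are fewer than $m$ such sites.

Take a maximal separated set of unlucky sites in $B_R(v)$ and a maximal separated set of heavy sites there. Let $Z$ be their union, so that $|Z|\le2m$. By Lemmas 3 and 4, the balls $B_{3r}(z)$ with $z\in Z$ cover every site of $B_R(v)$ where $x\ne\hat g$.

Each of these balls meets at most $6r+1$ spheres around $v$, and $2m(6r+1)=o(R)$. So for more than half of the radii $j$, we have $x=\hat g$ on $S_{j+1}(v)$.

For such $j$, Eq. (4) shows that $\Phi_{B_j}(x)$ equals $\hat g$ on $B_j$. This configuration precedes every other one that agrees with $x$ outside $B_j$, and sparse repair finds it when it tries the set $Z$. The vote of radius $j$ is therefore $\hat g_v$. So the majority is correct at every site.

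It remains to bound the time. Patch decoding costs $2^{O(W)}$ per site, with $W=O(L^{1/(2d)})$. Sparse repair tries at most

$$R\,[(R+1)^d+1]^{2m}=\exp[O(L^{1-\eta}\ln L)]$$

sets $U$ per site. Each has at most $2m(3r+1)^d=O(L^{1+1/(2d)})$ sites. By Lemma 1, each costs $\exp[O(L^{1-1/(2d+2)}\ln L)]$, and $1/(2d+2)\ge\eta$. ∎

The guarantee of Ref. [1] can be retained for instances of arbitrary degeneracy. Whenever every cluster of BQs has at most $L^{1+\eta}$ sites, also run EM using Lemma 1 and keep the result of lower energy. This does not change the time bound.

## V. Comparison with Exact Energy Minimization

Real readouts need not agree with any ground state. We therefore compare two success probabilities on an arbitrary readout $y\in\{-1,0,1\}^N$. Let $P_{\rm dec}$ be that of our decoder with Rule I, and let $P_{\rm EM}$ be that of exact EM given unlimited time. EM succeeds exactly when $y$ is *compatible* with a ground state, meaning that the two agree on all unbroken qubits.

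First suppose that the set of BQs obeys Eq. (2), with no assumption on the unbroken values. Suppose also that the instance is nondegenerate and has at most two ground states. When EM succeeds, $y$ is one of these ground states with the BQs erased. Applying Theorem 1(a) to each of them gives

$$P_{\rm dec}\ge P_{\rm EM}-2\delta_N.$$

For a thermal annealer we can remove the assumption on the BQs and make the comparison multiplicative. Let the physical qubits be measured in the $\sigma^z$ basis in the Gibbs state, at inverse temperature $\beta$, of

$$H_{\rm phys}=-\sum_a\Gamma_a\sigma_a^x+H_z,\qquad\Gamma_a\ge0.$$

This is the usual freeze-out model [12]. The diagonal term $H_z$ contains the problem couplings, the penalties and any control errors. Assume that flipping one qubit changes $H_z$ by at most $\Delta$, and that every group has at most $K$ qubits.

**Theorem 2.** Fix $d$, $\beta$, $\Delta$ and $K$. For large $N$ and every instance with sparse degeneracy on a graph satisfying Eq. (1),

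$$P_{\rm dec}\ge(1-\delta_N)\,P_{\rm EM}.$$

*Proof.* Conjugation by $\sigma_a^x$ preserves the transverse term and changes each diagonal entry by at most $\Delta$. All factors in the Trotter product for $e^{-\beta H_{\rm phys}}$ have nonnegative entries. Hence flipping one qubit of a measurement outcome multiplies its probability by at least $e^{-\beta\Delta}$.

Let $\pi(y)$ be the distribution of the readout. Resetting a broken group to a chosen common value flips at most $K$ qubits, and this map is at most $2^K$-to-one. So replacing an entry $y_i=0$ by either sign multiplies $\pi$ by at least $\theta=2^{-K}e^{-\beta K\Delta}$.

Let $\nu(y)$ be the number of ground states compatible with $y$. Condition on the success of EM, that is, on $\nu(y)\ge1$. Then draw $g$ uniformly from the compatible ground states. Given $g$, the readout has weight proportional to $\pi(y)/\nu(y)$ on the set where all $y_i\in\{0,g_i\}$.

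Replacing $y_i=0$ by $g_i$ cannot increase $\nu$, so it multiplies this weight by at least $\theta$. Given $g$ and all other entries, qubit $i$ is therefore broken with probability at most $p=1/(1+\theta)$. The chain rule yields Eq. (2), and Theorem 1(a) applies for each $g$. ∎

The bound holds even when $P_{\rm EM}$ is exponentially small, and it places no limit on the density of BQs.

## VI. Limits of Efficient Decoding

The thresholds $p=1$ and $\varepsilon=1/2$ cannot be improved unless NP has randomized polynomial-time algorithms. At these values the readout is independent of $g$. Finding the ground state without a readout is NP-hard even for nondegenerate instances on the 2LG. To see this, add fields $h_i=2^{-i-1}$ to Barahona's instances [2], which singles out one of their ground states.

The condition on degeneracy cannot simply be removed either. We use the randomized exponential time hypothesis (ETH) in its sparsified form [13]. It states that, for some $\gamma>0$, no bounded-error algorithm decides 3-SAT with $n$ clauses in time $O(2^{\gamma n})$.

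**Theorem 3.** Under this hypothesis there is a $p_1<1$ such that, for every $p\in[p_1,1)$, no randomized polynomial-time decoder has the following property. For every 2LG instance and each of its ground states $g$, the decoder finds a ground state with probability at least $1/2$ when given $g$ with each qubit broken independently with probability $p$.

The proof is in Appendix C. It hides the solution in long wires of flexible spins.

## VII. Conclusions and Discussion

We have shown that percolation of broken qubits does not obstruct the recovery of a ground state. For instances with sparse degeneracy, the decoding threshold is $1$, with almost linear decoding time and with correlated breaks allowed. For nondegenerate instances, logical errors can be corrected up to rate $1/2$. Exact EM succeeds with exponentially small probability at any fixed positive rate of independent logical errors. Since Max-Cut is an Ising problem, Theorem 1 also solves nondegenerate Max-Cut instances exactly from noisy predictions on graphs of polynomial growth.

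The results have limits.

- The constants are far too large for present devices, and we have made no numerical or experimental tests.
- We do not compute the EM minimum for readouts that are incompatible with every ground state, so we do not contradict the difficulty of that task above $p_{\rm th}$.
- Theorem 2 does not say that $P_{\rm EM}$ is large, and Theorem 1 does not say that a given annealer obeys Model I or II.
- Clique embeddings violate Eq. (1) and are not covered.
- We do not know whether the planted instances of Ref. [1] have sparse degeneracy.

Two questions seem the most natural next steps. One is the decoding threshold for arbitrary degeneracy, which under ETH lies between $p_{\rm th}$ and $p_1$ on the 2LG. The other is whether patch decoding with small patches already helps in practice.

## Appendix A: Fast Constrained Minimization

We prove Lemma 1 by ball growing, as in Ref. [14]. Put $w=\lceil n^{1/(d+1)}\rceil$. Choose a site of $U$ and grow balls around it in the subgraph induced by $U$. No ball has more than $n$ sites, so for some $j<w$ the ball of radius $j+1$ is at most $n^{1/w}$ times as large as the ball of radius $j$.

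Declare the smaller ball a *piece*, and add the next layer to a separator $X$. Delete both and repeat on what remains. The pieces are mutually nonadjacent and have at most $w^d$ sites each. Moreover,

$$|X|\le(n^{1/w}-1)\,n=O(n\ln n/w).$$

For each assignment to $X$, minimize over each piece by enumeration, and keep the least overall result. The cost is $2^{|X|+w^d}\,{\rm poly}(n)$, as claimed. ∎

## Appendix B: Subcritical Flexible Spins

Below the threshold of site percolation on a quasi-transitive graph, the cluster of a given site has at least $k$ sites with probability $O(e^{-ck})$ for some $c>0$ [15]. Suppose $F$ is stochastically dominated by such a process. Sparse degeneracy is preserved when $F$ shrinks, so it suffices to treat the process itself.

Let $\xi$ be the total size of the large clusters meeting a given ball of radius $2R$. Reveal the clusters of its sites one at a time. Given the earlier clusters, each new one is dominated by an unconditioned cluster. Therefore

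$$\mathbb E\,e^{c\xi/2}\le\left[1+O(e^{-cb/2})\right]^{(2R+1)^d}\le2.$$

By Markov's inequality and a union bound, sparse degeneracy fails with probability at most $2N\exp(-cL^{1+\eta}/2)$.

## Appendix C: Hardness for Extensive Degeneracy

We prove Theorem 3. The construction borrows the simulation idea of private circuits [16] and the way a toric code tolerates loss [17].

*Layout.* Take a 3-SAT formula with $n$ clauses. In $\mathbb Z^2$, give each variable and each clause its own row, and give each occurrence of a literal its own column. Space the rows and columns $3n$ apart.

Each occurrence has two *terminals* in its column, one in the row of its variable and one in the row of its clause. Join these by a *wire*, and also join consecutive terminals in each row. There are at most $8n$ wires, each of length $O(n^2)$.

The *domain* of a wire is the rectangle of points within $\ell_\infty$ distance $n$ of its segment. Each point lies in at most three domains.

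*Constraints.* Each wire has one bit on every lattice edge of its domain. At every point of the domain other than its two terminals, the incident bits must have even sum. The parities at the two terminals are then equal, and we call this the *value* of the wire.

At a terminal in a variable row, all incident wires must have the same value. Along a clause row, the wires must carry the running OR of the literals, and the final OR must be true.

Every solution of these constraints encodes a satisfying assignment. Conversely, a satisfying assignment determines all wire values, and any choice of edge bits with the required parities is then a solution. Each constraint involves at most twelve bits at a single point.

*Ising form.* Give each point its own copies of these bits, and fix unused bits to zero. Check its constraints with a constant-size circuit of AND and NOT gates. For bits, the penalty $uv-2t(u+v)+3t$ is nonnegative and vanishes exactly when $t=uv$. Negation, equality and fixed outputs also have quadratic penalties. After padding, each point has a constant number $k$ of variables, which are determined by its edge bits when the penalty is zero.

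Assign each point a $k\times k\times2$ tile of the 2LG. Represent variable $a$ by row $a$ of the upper layer together with column $a$ of the lower layer. Tie these sites together with ferromagnetic couplings, each stronger than the sum of the absolute values of all other terms acting on them. Interlayer edges then supply every coupling within the tile.

Color the lattice edges with four colors so that the edges at each point have distinct colors, and number the edge bits by color. The two copies of a bit then have the same number in neighboring tiles. They are therefore adjacent and can be tied by an equality penalty.

For a satisfiable formula, the ground states correspond to the solutions of the constraints. The spins of each tile are functions of the edge bits at its point, and $N=O(n^4)$.

*Few wires are readable.* Call a point *exposed* if its tile contains an unbroken qubit. Points are exposed independently, with probability $q\le2k^2(1-p)$. Call a wire *safe* if a path of unexposed points in its domain joins its terminals.

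If a wire is unsafe, then either a terminal is exposed or some minimal set of exposed points separates the terminals. A minimal separating set in a rectangle is connected when diagonal steps are allowed [18]. In either case there is such a connected set of $t\ge1$ exposed points containing a point $z$ of the segment.

If $t<n$, then $z$ is within distance $t$ of a terminal. Otherwise the boundary of the square of radius $t$ around $z$ would provide a detour. At most $(8e)^t$ connected sets of size $t$ contain a given point, so

$$\Pr[\text{unsafe}]\le\sum_{t\ge1}2(t+1)(8eq)^t+O(n^2)\sum_{t\ge n}(8eq)^t.$$

For $p_1$ close enough to $1$ and $n$ large, this is at most $\gamma/64$. By Markov's inequality, with probability at least $3/4$ there are at most $\gamma n/2$ unsafe wires.

*Simulation.* Fix a satisfying assignment. Let $g$ be the ground state obtained by choosing each wire's bits uniformly at random, subject to its parities. The readout depends only on the set of BQs and on the bits at exposed points.

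Flipping the bits along the unexposed path of a safe wire changes its value and changes no bit at an exposed point. So the distribution of the readout does not depend on the values of the safe wires.

Now suppose a decoder with the stated property exists. Given a formula, proceed as follows.

1. Sample the set of BQs, and stop if more than $\gamma n/2$ wires are unsafe.
2. Enumerate all values of the unsafe wires, giving the safe wires the value zero.
3. For each guess, sample the edge bits by linear algebra over $\mathbb F_2$ and form the readout.
4. Run the decoder within its time bound, and test whether its output encodes a satisfying assignment.

If the formula is satisfiable, the correct guess reproduces the true distribution of the readout. The procedure then finds a satisfying assignment with probability at least $1/2-1/4$. It never accepts an unsatisfiable formula, and it runs in time $2^{\gamma n/2}{\rm poly}(n)$. A constant number of repetitions contradicts the hypothesis. ∎
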